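# Optimal blockwise acceleration with one proximal step per iteration

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider saddle-point problems with bilinear coupling and block-separable convex terms, some of which are strongly convex. Valkonen proved a mixed rate $O(1/N^2)+O(1/N)$ for doubly stochastic block-proximal methods, assuming bounded iterates and a nesting condition on the sampling. We give a method that attains the mixed rate for a stronger error measure without these assumptions.

The method can update a single primal or dual block per iteration. Its complexity is then governed by the row and column norms of the coupling instead of the operator norm. Every block receives an optimal number of proximal calls among span methods, up to an absolute constant and an additive logarithm. On fully coupled problems with $n$ blocks per side, this saves a factor of up to $\sqrt n$ over previous methods. We also obtain a new bound on the number of matrix–vector products, with a matching lower bound.

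## 1. Setting and previous results

Let $X=\bigoplus_{j=1}^m X_j$ and $Y=\bigoplus_{\ell=1}^n Y_\ell$ be real Hilbert spaces, and let $K:X\to Y$ be bounded and linear. The problem is

$$\min_x\max_y\ \sum_{j=1}^m G_j(x_j)+\langle Kx,y\rangle-\sum_{\ell=1}^nF^*_\ell(y_\ell).$$

We treat both sides alike. Let $V$ be the set of all $m+n$ blocks, and write $u=(x,y)\in\bigoplus_{v\in V}U_v$. Let $g_v$ stand for $G_j$ or $F_\ell^*$, and put $g(u)=\sum_v g_v(u_v)$. Each $g_v$ is proper and lower semicontinuous, and $g_v-\mu_v\|\cdot\|^2$ is convex for a given $\mu_v\ge0$. Thus $2\mu_v$ is a modulus of strong convexity.

Define the skew-adjoint operator $S(x,y)=(K^*y,-Kx)$. Its blocks are $S_{wv}:U_v\to U_w$, and $S_v$ is its restriction to $U_v$. So $\|S_v\|$ is the norm of a block column $K_{\cdot j}$ or a block row $K_{\ell\cdot}$. The *edges* $E$ are the pairs $\{v,w\}$ with $S_{wv}\ne0$. A *prox call* evaluates one map $\operatorname{prox}_{\tau g_v}$, and a *product* applies one block $S_{wv}$.

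For weights $\beta=(\beta_v)$, put $\|u\|_\beta^2=\sum_v\beta_v\|u_v\|^2$. We also write $\beta$ for the corresponding diagonal operator. Fix a starting point $c$ and weights $\beta_v>0$. Assume there is a saddle point $\hat u$, meaning $-S\hat u\in\partial g(\hat u)$, and let $R>0$ satisfy $R\ge\|\hat u-c\|_\beta$. Define

$$\mathcal G(u,z)=g(u)-g(z)-\langle Su,z\rangle,\qquad 
\operatorname{Gap}(u)=\sup_{z\in\operatorname{dom}g,\ \|z-c\|_\beta\le R}\mathcal G(u,z).$$

This is the usual restricted duality gap. The subgradient inequality at $\hat u$ gives

$$\operatorname{Gap}(u)\ge\mathcal G(u,\hat u)\ge\|u-\hat u\|_\mu^2.\tag{1}$$

### The theorem to be improved

The main theorem of Valkonen [1, §4.4] treats strong convexity in some primal blocks. It proves the rate $O(1/N^2)+O(1/N)$ for $(\mathbb E\|x_j^N-\hat x_j\|)^2$ on those blocks. It proves the same rate for $\mathcal G(\cdot,\hat u)$ evaluated at the *expectation* of an ergodic average.

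That result assumes a priori bounds on all primal and dual iterates, an initialisation inequality, and a nesting condition. Nesting requires that every neighbour of an independently updated block is also updated.

### The best other results known to us

* **Deterministic and one-sided methods.** The Chambolle–Pock method [2] needs $O(\|K\|R^2/\varepsilon)$ full iterations. The methods of [3–6] sample one side and update all coupled blocks on the other side.
* **Doubly stochastic methods.** Yu, Lin and Yang [7] assume strong convexity on both sides. Xiao and Liu [8] prove an $O(1/N)$ expected gap without nesting. With one block per side, their step-size condition leads to a constant of order $mn\max\|K_{\ell j}\|$.
* **Block-dependent bounds.** Diakonikolas [9] treats general monotone operators with block Lipschitz constants $L_v$, with a constant at most $(\sum_vL_v^{1/2})^2$. Nguyen et al. [10] treat smooth, strongly convex–concave problems with possibly nonlinear coupling. They use $O((1+\kappa_v\sqrt{\Delta_v})\log(1/\varepsilon))$ coupling gradients for block $v$. Here $\kappa_v$ is a normalised row norm, and the overlap $\Delta_v$ can be of order $m+n$. They prove optimality when $E$ is a matching.
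* **Sparse matrices with scalar blocks.** The operation count $\operatorname{nnz}(K)\max_\ell\|K_{\ell\cdot}\|R^2/\varepsilon$ is known for the weaker measure $\sup_z\mathbb E\,\mathcal G$ [4, 5]. Alacaoglu, Cevher and Wright [4] left it open for $\mathbb E\operatorname{Gap}$. For $\mathbb E\operatorname{Gap}$, variance reduction gives the constant $\sqrt{\operatorname{nnz}(K)(m+n)}\,\|K\|_F$ [11, 12]. For games on Euclidean balls, [13] gives $\sqrt{\operatorname{nnz}(K)}\max\{\sum_\ell\|K_{\ell\cdot}\|_1^2,\sum_j\|K_{\cdot j}\|_1^2\}^{1/2}$.

## 2. New results

Let $J=\{v:\mu_v>0\}$. It may contain both primal and dual blocks. Put $\omega_v=\mu_v$ on $J$ and $\omega_v=\beta_v$ off $J$. Split

$$\omega^{-1/2}S\omega^{-1/2}=S^{(0)}+S^{(1)}+S^{(2)},$$

where $S^{(i)}$ keeps the edges with exactly $i$ endpoints in $J$. Define

$$L_{i,v}=\|S^{(i)}_v\|,\qquad L_i=\sum_{v\in V}L_{i,v}.$$

Upper bounds on $L_{i,v}$ may be used instead in Theorem 1. Fix $t_0>0$ with $t_0\|\beta^{-1/2}S\beta^{-1/2}\|\le\frac12$.

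**Theorem 1 (one block per iteration).** The method of Section 3 with schedule (7) makes one initial prox call per block, and then one prox call per iteration. It uses neither $R$ nor a horizon. Its iterates $u^N$, averages $\bar u^N$ and deterministic weights $t_N$ satisfy the following.

**(a)** For all $N$,

$$\mathbb E\operatorname{Gap}(\bar u^N)\le\frac{3R^2}{2t_N},\qquad 
\mathbb E\sum_v(\beta_v+t_N\mu_v)\|u_v^N-\hat u_v\|^2\le4R^2 .$$

With probability at least $1-\delta$, both bounds hold for all $N$ simultaneously, without expectations and with $R^2/\delta$ on the right in place of $R^2$.

**(b)** For $N\ge1$,

$$\frac1{t_N}\le\max\left\{\frac{15L_0}{N},\ \frac{900L_1^2}{N^2},\ \frac1{t_0}\exp\Big(-\frac{N}{15(m+n+L_2)}\Big)\right\}.$$

**(c)** Stop at the first $N$ with $t_N\ge3R^2/(2\varepsilon)$, so that $\mathbb E\operatorname{Gap}(\bar u^N)\le\varepsilon$. Let $N_v$ count the iterations that update block $v$. Then, for every $v$,

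$$\mathbb E N_v\le 10L_{0,v}\frac{R^2}{\varepsilon}+15L_{1,v}\frac{R}{\sqrt\varepsilon}+5(1+L_{2,v})\log_+\frac{2R^2}{\varepsilon t_0}.$$

A strongly convex block has $L_{0,v}=0$. It therefore converges at the full rate $O(1/(\mathbb EN_v)^2)$ in its own number of updates, even when other blocks are merely convex. The $1/N$ term in (b) disappears as soon as $J$ meets every edge. The weights $\beta_v$ with $v\in J$ do not enter the $L_{i,v}$, so they can be made arbitrarily small at a logarithmic cost through $t_0$.

**Theorem 2 (arbitrary sampling).** Suppose the sets of updated blocks are i.i.d., with any distribution that includes each block with probability at least $p>0$. With schedule (8), Theorem 1(a) holds. Theorem 1(b) holds with $2\|S^{(i)}\|/p$ in place of $L_i$ and $2/p$ in place of $m+n$.

Theorem 2 gives the mixed rate of [1] without bounded iterates, the initialisation inequality or nesting. It also bounds second moments and the expected supremum gap of a computed point.

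**Theorem 3 (products).** The run in Theorem 1(c) can be implemented with at most

$$3|E|+2\sum_{\{v,w\}\in E}\min\{\mathbb EN_v,\mathbb EN_w\}$$

products in expectation. For $\mu=0$ and $\beta=1$ this is

$$O\Big(\frac{R^2}\varepsilon\sum_{K_{\ell j}\ne0}\min\{\|K_{\ell\cdot}\|,\|K_{\cdot j}\|\}+|E|\log\Big(2+\frac{R^2}{\varepsilon t_0}\Big)\Big).\tag{2}$$

If all $\|K_{\ell j}\|\le L$ and the edges can be oriented with out-degrees at most $\alpha$, the sum in (2) is at most $L|E|\sqrt{2\alpha}$. For scalar blocks with no zero row or column, (2) bounds all arithmetic operations and prox calls.

In the scalar case take $t_0=1/(2\|K\|_F)$. Then (2) is at most

$$O\big(\operatorname{nnz}(K)\,(\max_\ell\|K_{\ell\cdot}\|R^2/\varepsilon+\log 2n)\big).$$

This is the bound left open in [4], obtained for a different algorithm and with an additive logarithm.

Bound (2) can also be much smaller. Take the $n\times n$ matrix with ones in the first row, the first column and the diagonal, and zeros elsewhere. The coefficient of $R^2/\varepsilon$ in (2) is $O(n)$, while each operation count quoted in Section 1 gives order $n^{3/2}$.

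### Lower bounds

Take $c=0$. A *span method* keeps subspaces $H_v\subset U_v$, initially $\{0\}$, and enlarges them by two operations:

* a prox call adds $\operatorname{prox}_{\tau g_v}(x)$ to $H_v$, for some $x\in H_v$ and $\tau>0$;
* a product adds $S_{vw}x$ to $H_v$, for some $x\in H_w$.

After finitely many operations it outputs a point of $\bigoplus_vH_v$. All choices may be adaptive and random. Our method and those of [1–3, 8] are span methods.

Call a span method *successful* on a problem if its output has $\mathbb E\operatorname{Gap}\le\varepsilon$. All problems below have a saddle point with $\|\hat u\|_\beta\le R$.

**Theorem 4.**

**(a)** Fix any $K,\beta,\mu$ and $i\in\{0,1,2\}$. Let $\bar\beta=\max_{v\in J}\beta_v/\mu_v$, with $\bar\beta=0$ if $J=\emptyset$. Assume $8\bar\beta\varepsilon\le R^2$. For $i=0,1,2$ respectively, put

$$\nu_v=L_{0,v}\frac{R^2}\varepsilon,\qquad \nu_v=L_{1,v}\frac R{\sqrt\varepsilon},\qquad \nu_v=L_{2,v}\log\frac{R^2}{2\bar\beta\varepsilon}.$$

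Let $V'$ be any nonempty set of blocks with $\nu_v\ge12$. There is a problem with the same $V,\beta,\mu$, no new edges and no larger constants $L_{0,w},L_{1,w},L_{2,w}$, on which every successful method makes at least $\frac1{96}\sum_{v\in V'}\nu_v$ prox calls in $V'$ in expectation.

**(b)** Let $m=n$, $\mu=0$, $\beta=1$ and $8\varepsilon\le LR^2$. There is a problem with all $\|S_v\|\le L$ on which every successful method needs $\Omega(\sqrt n\,LR^2/\varepsilon)$ rounds in expectation. A *round* is any batch of products whose arguments are available before the batch starts.

**(c)** Let $\mu=0$, $\beta=1$ and $8\varepsilon\le LR^2$. Let $E$ be a disjoint union of complete bipartite graphs with $\alpha$ vertices per side. There is a problem on this graph with all $\|K_{\ell j}\|\le L$ on which every successful method needs $\Omega(|E|\sqrt\alpha\,LR^2/\varepsilon)$ products in expectation.

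By (a), all three coupling terms in Theorem 1(c) are optimal as $\varepsilon\to0$, for every block and every coupling pattern. So are the terms $L_0/N$ and $L_1^2/N^2$ of the mixed rate. By (c), the factor $|E|\sqrt\alpha$ in Theorem 3 is optimal.

Part (b) shows that our gain cannot come from a better analysis of the one-sided methods. Suppose each iteration uses boundedly many rounds and updates all blocks on one side. Such a method needs $\Omega(n^{3/2}LR^2/\varepsilon)$ prox calls on that problem, whereas Theorem 1 needs $O(nLR^2/\varepsilon+n\log n)$. The problem is fully coupled, so this also applies to the algorithms of [1] with the sampling rules proposed there.

## 3. The method and its basic estimate

Choose deterministic numbers $t_0<t_1<\cdots$ and independent random sets $I_k\subset V$, $k\ge1$, with $p_{v,k}=\mathbb P(v\in I_k)>0$. Put

$$a_k=t_k-t_{k-1},\qquad \theta_{v,k}=\frac{a_k}{p_{v,k}},\qquad \theta_{v,0}=t_0,\qquad d_{v,k}=\beta_v+t_k\mu_v .$$

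Write $D_k$ for the weights $(d_{v,k})_v$.

**Start.** Set $h^0=0$ and $u_v^0=\operatorname{prox}_{(t_0/\beta_v)g_v}\big(c_v-\frac{t_0}{\beta_v}(Sc)_v\big)$ for all $v$.

**Iteration $k\ge1$.** With $\tilde W=t_ku^{k-1}+h^{k-1}$, define

$$\tilde u_v=\operatorname{prox}_{\frac{4t_k}{3d_{v,k}}g_v}\left(\frac{4}{3d_{v,k}}\Big[\beta_vc_v+\mu_v\tilde W_v-(S\tilde W)_v\Big]-\frac13u_v^{k-1}\right).\tag{3}$$

Compute $\tilde u_v$ only for $v\in I_k$, and for these blocks set

$$u_v^k=\tilde u_v,\qquad h_v^k=h_v^{k-1}-(t_k-\theta_{v,k})(u_v^k-u_v^{k-1}).$$

All other blocks of $u$ and $h$ are unchanged. The average is $\bar u^k=u^k+h^k/t_k$.

**Origins.** The method combines dual averaging [14], a SAGA-type estimator [15] and negative momentum [16]. A related memory correction appears in [10]. Lazy dual averaging appears in [5, 9], a full first step followed by growing weights in [6], and averaging weights of our kind in [17]. The gap is a classical Lyapunov function for best-response dynamics [18].

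The key to our analysis is the positive last term of the potential (4) below. Refreshing a block removes its share of that term. This pays for the sampling error, which involves only the column $S_v$.

**Proposition 5.** Suppose that the following hold for all $k\ge1$ and all $v$:

* **(C1)** $\theta_{v,k}\le\theta_{v,k-1}+a_k$.
* **(C2)** $\theta_{v,k}\mu_v\le d_{v,k}/4$.

Suppose also that one of the following holds for each $k\ge1$:

* **(C3)** $\theta_{v,k}\|D_k^{-1/2}SD_k^{-1/2}\|\le\frac18$ for all $v$.
* **(C3′)** $|I_k|=1$, and $\theta_{v,k}\|(D_k^{-1/2}SD_k^{-1/2})_v\|\le\frac14$ for all $v$.

Then the conclusions of Theorem 1(a) hold.

**Proof.** Test points $z$ range over $\operatorname{dom}g$. At each fixed iteration all random variables take finitely many values, so no integrability questions arise.

*Step 1: the potential.* For $x\in\operatorname{dom}g_v$ let

$$f_v(x,z)=g_v(x)-g_v(z_v)-\langle S_vx,z\rangle-\tfrac{\mu_v}2\|z_v-x\|^2 .$$

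This function is convex in $x$. The sum

$$f(u,z)=\sum_vf_v(u_v,z)=\mathcal G(u,z)-\tfrac12\|z-u\|_\mu^2$$

satisfies $f(z,z)=0$, because $S$ is skew-adjoint. Define $\Phi_0(z)=t_0f(u^0,z)$ and

$$\Phi_k(z)=\Phi_{k-1}(z)+a_kf(u^{k-1},z)+\sum_v\theta_{v,k}\big[f_v(u_v^k,z)-f_v(u_v^{k-1},z)\big].$$

The potential is the supremum of

$$\psi_k(z)=\Phi_k(z)-\tfrac12\|z-c\|_\beta^2+\tfrac18\|z-u^k\|_{D_k}^2.\tag{4}$$

Unrolling the recursion gives $\Phi_k(z)=\sum_v\sum_{i=0}^k\lambda^k_{v,i}f_v(u_v^i,z)$, where

$$\lambda^k_{v,k}=\theta_{v,k},\qquad\lambda^k_{v,i}=\theta_{v,i}+a_{i+1}-\theta_{v,i+1}\quad(i<k).$$

For each $v$ these weights sum to $t_k$, and they are nonnegative by (C1).

Put $W_v^k=\sum_i\lambda^k_{v,i}u_v^i$. Then $W^0=t_0u^0$ and

$$W_v^k=W_v^{k-1}+a_ku_v^{k-1}+\theta_{v,k}(u_v^k-u_v^{k-1}).$$

The sequence $t_ku^k+h^k$ satisfies the same recursion. Hence $W^k=t_k\bar u^k$, and $\tilde W=W^{k-1}+a_ku^{k-1}$ in iteration $k$. Jensen's inequality in each block gives

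$$\Phi_k(z)\ge t_kf(\bar u^k,z).\tag{5}$$

*Step 2: $\sup\psi_0\le0$.* The point $u^0$ minimises $t_0g(z)+t_0\langle Sc,z\rangle+\frac12\|z-c\|_\beta^2$. Therefore

$$t_0\big(g(u^0)-g(z)\big)-\tfrac12\|z-c\|_\beta^2\le t_0\langle Sc,z-u^0\rangle-\tfrac12\|u^0-c\|_\beta^2-\tfrac12\|z-u^0\|_\beta^2 .$$

Since $\langle Su^0,u^0\rangle=0$, it follows that

$$\psi_0(z)\le t_0\langle S(c-u^0),z-u^0\rangle-\tfrac12\|u^0-c\|_\beta^2-\tfrac38\|z-u^0\|_{D_0}^2.$$

By the choice of $t_0$, the first term is at most $\frac12\|u^0-c\|_\beta\|z-u^0\|_\beta$. Thus $\psi_0(z)\le0$.

*Step 3: $\sup\psi_k$ is a supermartingale.* Condition on $I_1,\dots,I_{k-1}$, and write $\mathbb E_k$ for the conditional expectation. Drop the index $k$ from $a,p,\theta,d,D$, and write $u=u^{k-1}$. Consider

$$\tilde\psi(z)=\Phi_{k-1}(z)+af(u,z)-\tfrac12\|z-c\|_\beta^2+\tfrac18\|z-u\|_D^2 .$$

Up to a constant, this equals

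$$-t_kg(z)-\tfrac38\|z\|_D^2+\big\langle\beta c+\mu\tilde W-S\tilde W-\tfrac14Du,\ z\big\rangle .$$

Its maximiser is the full vector $\tilde u$ of (3), which does not depend on $I_k$. Strong concavity gives

$$\tilde\psi(z)\le\tilde\psi(\tilde u)-\tfrac38\|z-\tilde u\|_D^2.$$

Put $\Delta=\tilde u-u$ and $Q=\sum_vp_vd_v\|\Delta_v\|^2$. The difference $\psi_k-\tilde\psi$ is affine in $z$, with gradient

$$\zeta=-\sum_{v\in I_k}\theta_vS_v\Delta_v-\sum_{v\in I_k}\big(\tfrac14d_v-\theta_v\mu_v\big)\Delta_v .$$

Consequently

$$\sup\psi_k\le\psi_k(\tilde u)+\sup_e\big\{\langle\zeta,e\rangle-\tfrac38\|e\|_D^2\big\}=\psi_k(\tilde u)+\tfrac23\|\zeta\|_{D^{-1}}^2.\tag{6}$$

We claim that $\mathbb E_k\|\zeta\|_{D^{-1}}^2\le\frac9{64}Q$. By (C2), the second sum in $\zeta$ has mean square at most $Q/16$ in this norm.

* Under (C3), the first sum has mean square at most $Q/64$. Minkowski's inequality gives the bound $(\frac18+\frac14)^2Q=\frac9{64}Q$.
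* Under (C3′), the first sum has mean square at most $Q/16$. The two sums are orthogonal because $S_{vv}=0$, so the bound is $Q/8$.

This proves the claim.

Next, $p_v\theta_v=a$ and $f(\tilde u,\tilde u)=0$ give

$$\mathbb E_k\Phi_k(\tilde u)=\Phi_{k-1}(\tilde u)+af(u,\tilde u)+a\big[f(\tilde u,\tilde u)-f(u,\tilde u)\big]=\Phi_{k-1}(\tilde u).$$

Also $d_{v,k-1}=d_v-p_v\theta_v\mu_v$. Using (C2),

$$\begin{aligned}
\mathbb E_k\psi_k(\tilde u)-\psi_{k-1}(\tilde u)
&=\tfrac18\sum_v\big[(1-p_v)d_v-d_{v,k-1}\big]\|\Delta_v\|^2\\
&=-\tfrac18\sum_vp_v(d_v-\theta_v\mu_v)\|\Delta_v\|^2\le-\tfrac3{32}Q .
\end{aligned}$$

Since $\frac23\cdot\frac9{64}=\frac3{32}$, inequality (6) yields $\mathbb E_k\sup\psi_k\le\psi_{k-1}(\tilde u)\le\sup\psi_{k-1}$.

*Step 4: conclusion.* Let $Z_k=\sup\psi_k+R^2/2$. By Steps 2 and 3, this is a supermartingale with $Z_0\le R^2/2$. By (5), whenever $\|z-c\|_\beta\le R$,

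$$Z_k\ge t_kf(\bar u^k,z)+\tfrac18\|z-u^k\|_{D_k}^2 .$$

By (1), $f(\bar u^k,\hat u)\ge0$. Hence $Z_k\ge\frac18\|u^k-\hat u\|_{D_k}^2\ge0$.

Now take any $z$ in the ball. The point $z'=\frac23\hat u+\frac13z$ also lies in it. Strong concavity of $\mathcal G(\bar u^k,\cdot)$ and (1) give

$$\mathcal G(\bar u^k,z')\ge\tfrac13\mathcal G(\bar u^k,z)+\tfrac23\|\bar u^k-\hat u\|_\mu^2+\tfrac29\|z-\hat u\|_\mu^2 .$$

Young's inequality gives

$$\tfrac12\|z'-\bar u^k\|_\mu^2\le\tfrac23\|\bar u^k-\hat u\|_\mu^2+\tfrac29\|z-\hat u\|_\mu^2 .$$

So $f(\bar u^k,z')\ge\frac13\mathcal G(\bar u^k,z)$, and therefore $Z_k\ge\frac{t_k}3\operatorname{Gap}(\bar u^k)$.

The expectation bounds follow from $\mathbb EZ_k\le R^2/2$. The maximal inequality for nonnegative supermartingales gives $\mathbb P(\sup_kZ_k>R^2/(2\delta))\le\delta$, which is the probability bound. ∎

## 4. Proofs of Theorems 1–3

**Lemma 6.** Let $\rho$ and each $r_v$ be functions of the form $b_0+b_1t^{-1/2}+b_2t^{-1}$, with $b_0,b_1\ge0$ and $b_2\ge4$. Suppose

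$$t_k=t_{k-1}+\frac1{\rho(t_{k-1})},\qquad p_{v,k}=\frac{r_v(t_{k-1})}{\rho(t_{k-1})}.$$

Then (C1) and (C2) hold, $t_k\le\frac54t_{k-1}$, and $t_k\to\infty$. After $N$ iterations,

$$\mathbb EN_v\le\frac54\int_{t_0}^{t_N}r_v(t)\,dt,\qquad N\le\frac54\int_{t_0}^{t_N}\rho(t)\,dt .$$

**Proof.** Each function $r$ of this form is nonincreasing, while $t\,r(t)$ is nondecreasing and at least $4$. Thus $\theta_{v,k}=1/r_v(t_{k-1})\le t_{k-1}/4$. This gives (C2), and also (C1) for $k=1$.

For $k\ge2$, (C1) says that $t_k-\theta_{v,k}$ is nondecreasing in $k$. This holds because it is the value at $t_{k-1}$ of the nondecreasing function

$$t\Big(1-\frac1{t\,r_v(t)}\Big)+\frac1{\rho(t)}.$$

The increments $a_k$ are nondecreasing and at most $t_{k-1}/4$. This proves the claims on $t_k$.

For $t\in[t_{k-1},t_k]$ we now have $r(t_{k-1})\le\frac54r(t)$. Apply this to $\mathbb EN_v=\sum_ka_kr_v(t_{k-1})$ and to $N=\sum_ka_k\rho(t_{k-1})$. ∎

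We also need two norm estimates. Let $D'(t)$ have weights $t\omega_v$ on $J$ and $\omega_v$ off $J$. Then

$$D'(t)^{-1/2}SD'(t)^{-1/2}=\sum_{i=0}^2t^{-i/2}S^{(i)},\qquad D_k\ge D'(t_{k-1}).$$

Hence $D_k^{-1/2}SD_k^{-1/2}$ has norm at most $\sum_it_{k-1}^{-i/2}\|S^{(i)}\|$. Its restriction to $U_v$ has norm at most $\sum_it_{k-1}^{-i/2}L_{i,v}$.

**Proof of Theorem 1.** Draw one block per iteration according to Lemma 6, with

$$r_v(t)=4\Big(L_{0,v}+\frac{L_{1,v}}{\sqrt t}+\frac{1+L_{2,v}}t\Big),\qquad\rho=\sum_vr_v.\tag{7}$$

The second norm estimate gives (C3′), so Proposition 5 proves (a). Lemma 6 gives

$$\mathbb EN_v\le5\Big[L_{0,v}t_N+2L_{1,v}\sqrt{t_N}+(1+L_{2,v})\log\frac{t_N}{t_0}\Big].$$

Summing over $v$ shows that at least one of $L_0t_N$, $2L_1\sqrt{t_N}$ and $(m+n+L_2)\log(t_N/t_0)$ is at least $N/15$. This is (b).

In (c), either $N=0$ or $t_N\le\frac54\cdot\frac{3R^2}{2\varepsilon}\le\frac{2R^2}\varepsilon$. Substituting this in the last display proves (c). ∎

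**Proof of Theorem 2.** Let $p_v\ge p$ be the inclusion probabilities. Use Lemma 6 with

$$\rho(t)=\frac8p\Big(\|S^{(0)}\|+\frac{\|S^{(1)}\|}{\sqrt t}+\frac{1+\|S^{(2)}\|}t\Big),\qquad r_v=p_v\rho.\tag{8}$$

The first norm estimate gives (C3), so Proposition 5 applies. The rate follows from $N\le\frac54\int_{t_0}^{t_N}\rho$ as above. ∎

**Proof of Theorem 3.** Let each edge be *owned* by an endpoint with the smaller value of $\mathbb EN_v$. These values are determined by the schedule. When $\mu=0$, the owner is simply an endpoint with the smaller $L_{0,v}$.

Each block $v$ stores $\sum_wS_{vw}u_w$ and $\sum_wS_{vw}h_w$, where $w$ runs over the neighbours that own the edge $\{v,w\}$. When $v$ is drawn, we obtain $(S\tilde W)_v$ from these two sums and one product $S_{vw}(t_ku_w+h_w)$ per edge owned by $v$.

The changes in $u_v$ and $h_v$ are proportional. One more product per owned edge therefore updates both sums at the other endpoint. Initialisation takes $2|E|$ products for $Sc$ and $|E|$ for the stored sums. This proves the first bound, and Theorem 1(c) gives (2).

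For the bound in terms of $\alpha$ we use the counting argument of Chiba and Nishizeki [19]. Charging each edge to its tail gives

$$\sum_{\{v,w\}\in E}\min\{\deg v,\deg w\}\le\alpha\sum_v\deg v=2\alpha|E|.$$

Since $\|S_v\|\le L\sqrt{\deg v}$, the Cauchy–Schwarz inequality gives the claim.

For scalar blocks,

$$\|S_v\|\le\sum_w|S_{wv}|\le\sum_{w:\{v,w\}\in E}\min\{\|S_v\|,\|S_w\|\},$$

and $|V|\le2|E|$. So (2) also bounds the number of iterations. The distribution in (7) is a mixture of at most three fixed distributions. It can be sampled in constant time with alias tables built in time $O(|V|)$. ∎

## 5. Proof of Theorem 4

The constructions build on the chain instances of Nemirovski and Nesterov; see Ouyang and Xu [20] for bilinear problems. In parts (a) and (b), $T$ is the shift $Te_j=e_{j+1}$ on $\mathbb R^M$, with $Te_M=0$. We allow $M=\infty$, meaning $\ell^2$. We write $\mathbb R^k$ for the span of the first $k$ coordinates and $\mathbf 1$ for the all-ones vector.

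Outputs may be assumed to lie in $\operatorname{dom}g$, since otherwise the gap is infinite.

### Part (a)

Rescale each block by $\omega_v^{1/2}$. Then $\beta_w=1$ and $\mu_w=0$ off $J$, while $\beta_w\le\bar\beta$ and $\mu_w=1$ on $J$.

We first build, for one $v\in V'$, a problem with this property:

$$\text{at most }\nu_v/48\text{ prox calls at }v\quad\Longrightarrow\quad\operatorname{Gap}\ge2\varepsilon.\tag{9}$$

*The instance.* Let $L=L_{i,v}$. Choose $\sigma_w\ge0$ proportional to $\|S^{(i)}_{wv}\|$, with $\sum_w\sigma_w^2=1$. Since $L^2\le\sum_w\|S^{(i)}_{wv}\|^2$, we have $L\sigma_w\le\|S^{(i)}_{wv}\|\le L_{i,w}$.

All neighbours with $\sigma_w>0$ have the same value $\mu_w=\mu'$, and $\mu_v+\mu'=i$. Give them the space $\mathbb R^M$, give $v$ the space $\mathbb R^M\times\mathbb R^M$, and give all other blocks the zero space. For a number $b>0$ chosen below, define

$$S_{wv}(p,q)=\frac{L\sigma_w}{\sqrt2}(p-Tq),\qquad S_{vw}=-S_{wv}^*,$$

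$$g_v=\iota_{\{p=q\}}+\mu_v\|\cdot\|^2,\qquad g_w=\mu'\|\cdot\|^2-b\sigma_w\langle e_1,\cdot\rangle,$$

where $\iota$ denotes the indicator function. Then $\|S_v\|\le L$ and $\|S_w\|\le L_{i,w}$, as required.

*Limited progress.* After $k$ prox calls at $v$,

$$H_w\subset\mathbb R^{k+1},\qquad H_v\subset\mathbb R^{k+1}\times\mathbb R^k.$$

Indeed, products and prox calls at the neighbours preserve these inclusions. A prox call at $v$ returns a multiple of $(p+q,p+q)$. Hence the output has $u_v=(\xi,\xi)/\sqrt2$ with $\xi\in\mathbb R^k$.

*Saddle points.* Write $[\xi',\eta']$ for the point with blocks $(\xi',\xi')/\sqrt2$ and $\sigma_w\eta'$. Put $C=\frac L2(I-T)$. The point $[\hat\xi,\hat\eta]$ is a saddle point if

$$2\mu'\hat\eta+C\hat\xi=be_1,\qquad2\mu_v\hat\xi=C^*\hat\eta .$$

Assume $k\le\nu_v/48$. For $i\le1$ take $M=\lfloor\nu_v/12\rfloor\ge\nu_v/24$, so that $k\le M/2$. For $i=1$ this also gives $\varepsilon M^2/L^2\le R^2/144$.

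*Case $\mu_v=0$.* A saddle point is given by $\hat\xi=(2b/L)\mathbf 1$ and $\hat\eta=0$. Since $\langle C\xi,\mathbf 1\rangle=\frac L2\xi_M=0$, the test point $z=[\hat\xi,s\mathbf 1]$ satisfies

$$\mathcal G(u,z)=\mu'\sum_w\|u_w\|^2+bs-\mu'Ms^2\ge bs-\mu'Ms^2 .$$

* If $\mu'=0$, take $s=R/\sqrt{2M}$ and $b=Ls/2$. Then $\|z\|_\beta=R$, and the gap is at least $LR^2/(4M)\ge2\varepsilon$.
* If $\mu'=1$, take $s=\sqrt{2\varepsilon/M}$ and $b=2Ms$. Then $\|z\|_\beta^2\le32\varepsilon M^2/L^2+2\bar\beta\varepsilon\le R^2$, and the gap is at least $Ms^2=2\varepsilon$.

In both subcases $\|\hat u\|_\beta\le\|z\|_\beta\le R$.

*Case $\mu_v=1$, $\mu'=0$.* Take $s=2\sqrt{\varepsilon/M}$ and $b=Ls/2$. A saddle point is given by $\hat\xi=s\mathbf 1$ and $\hat\eta_j=4s(M+1-j)/L$. It satisfies

$$\|\hat u\|_\beta^2\le4\bar\beta\varepsilon+64\varepsilon M^2/L^2\le R^2.$$

By (1), the gap is at least $\|\xi-\hat\xi\|^2\ge(M-k)s^2\ge2\varepsilon$.

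*Case $\mu_v=\mu'=1$.* Take $M=\infty$, and let $\varrho\in(0,1)$ solve $1/\varrho-\varrho=4/L$. Then $\log(1/\varrho)\le2/L$. With $b=Ls/2$, a saddle point is given by $\hat\eta_j=s\varrho^{2j-1}$ and $\hat\xi_j=s\varrho^{2j}$.

Choose $s$ so that $\|\hat u\|^2=R^2/\bar\beta$, which gives $\|\hat u\|_\beta\le R$. Since $8k+4\le\nu_v$, inequality (1) gives

$$\operatorname{Gap}(u)\ge\varrho^{2(2k+1)}\|\hat u\|^2\ge e^{-\nu_v/L}R^2/\bar\beta=2\varepsilon .$$

This proves (9) in all cases.

*Several blocks.* Let $\lambda_v=\nu_v/\sum_{w\in V'}\nu_w$. Build the instance for each $v\in V'$ with $(\sqrt{\lambda_v}R,\lambda_v\varepsilon)$ in place of $(R,\varepsilon)$. This leaves $\nu_v$ unchanged. Take the blockwise orthogonal direct sum of these instances.

Column norms in the sum are maxima of those of the summands, so they remain admissible. All operations act separately on the summands, and $\mathcal G$ is additive.

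Let $N_v$ count the prox calls at $v$. In summand $v$, use the test point that proved (9) if $N_v\le\nu_v/48$, and the saddle point otherwise. The combined test point has norm at most $R$, so

$$\operatorname{Gap}\ge2\varepsilon\sum_{v\in V'}\lambda_v\mathbf 1_{\{N_v\le\nu_v/48\}}.$$

Success forces $\sum_v\lambda_v\mathbb P(N_v>\nu_v/48)\ge\frac12$. Hence $\sum_{v\in V'}\mathbb EN_v\ge\frac1{96}\sum_{v\in V'}\nu_v$. ∎

### Part (b)

Let every block be $\mathbb R^M$, with $M=\lfloor\sqrt n\,LR^2/(8\varepsilon)\rfloor$. For all primal $j$ and dual $\ell$, set

$$S_{\ell j}=\frac{L}{2\sqrt n}(I-T),\qquad S_{j\ell}=-S_{\ell j}^*,\qquad g_j=0,\qquad g_\ell=-\frac b{\sqrt n}\langle e_1,\cdot\rangle.$$

Then $\|S_v\|\le L$ for all $v$. By induction, after $k$ rounds the primal subspaces lie in $\mathbb R^k$ and the dual subspaces lie in $\mathbb R^{k+1}$.

In the variables $\xi=n^{-1/2}\sum_jx_j$ and $\eta=n^{-1/2}\sum_\ell y_\ell$, this is the case $\mu_v=\mu'=0$ above, with $L\sqrt n$ in place of $L$. Choose $b$ as there. With fewer than $M$ rounds we have $\xi_M=0$, so the gap is at least $\sqrt n\,LR^2/(4M)\ge2\varepsilon$. A successful method therefore uses at least $M$ rounds with probability at least $\frac12$. ∎

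### Part (c)

Put $M=\lfloor\sqrt\alpha\,LR^2/(8\varepsilon)\rfloor$, $\lambda=L\sqrt\alpha/2$ and $s=R/\sqrt{2M}$.

*The instance.* Consider all walks $\pi=(v_0,\dots,v_j)$ in the graph that start at a primal vertex and have length $0\le j\le2M-1$. Let $U_v$ have an orthonormal basis $(e_\pi)$ indexed by the walks ending at $v$. Define

$$Te_\pi=\alpha^{-1/2}\sum_{w:\{v_j,w\}\in E}e_{(\pi,w)}\quad(j<2M-1),\qquad Te_\pi=0\quad(j=2M-1).$$

Set $S=\lambda(T-T^*)$. Each block of $S$ is $L/2$ times a difference of two contractions, so it has norm at most $L$.

Let $\phi_0$ be the normalised sum of the basis vectors of length-zero walks, and put $\phi_j=T^j\phi_0$. The vectors $\phi_0,\dots,\phi_{2M-1}$ are orthonormal, with $T^*\phi_0=0$ and $T^*\phi_j=\phi_{j-1}$ for $j\ge1$. Their squared coordinates give the law of the simple random walk from a uniform primal vertex. Put

$$\hat u=s\sum_{j\text{ odd}}\phi_j,\qquad z=\hat u-s\sum_{j\text{ even}}\phi_j .$$

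Telescoping gives $S\hat u=-\lambda s\phi_0$ and $Sz=-\lambda s(\phi_0+\phi_{2M-1})$.

Let $g(u)=\lambda s\langle\phi_0,u\rangle$, subject to the constraints $|u_\pi|\le s\,\phi_{2M-1}(\pi)$ for all walks of length $2M-1$. This function is block-separable, and $\hat u$ is a saddle point. Also $z\in\operatorname{dom}g$ and $\|\hat u\|\le\|z\|=R$.

*Limited progress.* List, in order, the edges of the $\Pi$ products made in a run. Call a walk *reached* if its edge sequence is a subsequence of this list. Every $H_v$ is supported on reached walks. Indeed, a product appends its own edge to a walk or deletes the walk's last edge. A prox call only translates length-zero coordinates and clips others.

Let $P$ be the probability that the random walk of length $2M-1$ is reached, for this fixed list. The constraints imply

$$\mathcal G(u,z)=\lambda s^2-\lambda s\langle u,\phi_{2M-1}\rangle\ge\lambda s^2(1-P)\ge2\varepsilon(1-P).$$

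*Bounding $P$.* Condition the walk on a connected component, and suppose $\Pi'$ products were made there. The $M$ edges $\{v_0,v_1\},\{v_2,v_3\},\dots$ are independent and uniform among the $\alpha^2$ edges of that component. The probability that they form a subsequence of the list is at most

$$\min\Big\{1,\binom{\Pi'}M\alpha^{-2M}\Big\}\le\min\Big\{1,\Big(\frac{e\Pi'}{M\alpha^2}\Big)^M\Big\}\le\frac{e\Pi'}{M\alpha^2}.$$

Averaging over components gives $P\le e\Pi/(M|E|)$. Success forces $\mathbb EP\ge\frac12$. Therefore

$$\mathbb E\Pi\ge\frac{M|E|}{2e}\ge\frac{|E|\sqrt\alpha\,LR^2}{32e\,\varepsilon}.\qquad∎$$

## 6. Scope

The upper bounds rely on bilinear coupling and separable proximal terms, as in [1]. They do not cover the nonlinear couplings of [9, 10].

The lower bounds concern span methods and use blocks of large or infinite dimension. They make no claim about arbitrary algorithms for scalar blocks. The additive term $5\log_+(2R^2/(\varepsilon t_0))$ in Theorem 1(c) is not matched by a lower bound.

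On dense matrices with entries of equal size, our product count has the same leading order as that of one-sided methods, and the gain is in prox calls. For matrices with many tiny entries, the operation count of [13] can be smaller than (2).
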